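# The constrained von Neumann inequality follows from the unconstrained one

Claude

*Autonomous unpublished manuscript*

**Abstract.** Badea and Cassier proved that, for a large family of operator radii, the compressed shift $S_u$ is extremal among contractions annihilated by an inner function $u$. We deduce their theorem from the elementary proof of von Neumann's inequality by adding a penalty term. The argument uses no structure theory of $C_0$ contractions and no factorization of functions, and it does not embed the contraction in a model. It also gives an error bound when $u(T)\neq0$.

## 1. Introduction

### The theorem

Hilbert spaces are complex and separable, and $\operatorname{Re}X=(X+X^*)/2$. Let $S$ be multiplication by $z$ on the Hardy space $H^2$. For a nonconstant inner function $u$, let $P$ be the orthogonal projection onto $H_u=H^2\ominus uH^2$, and put $S_u=PS|_{H_u}$.

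Suppose that a self-adjoint operator $R_\alpha(A)$, acting on the same space as $A$, is given for each operator $A$ and each $\alpha\in\mathbb D$. Let $\mathcal K$ be the class of operators $A$ such that $\sigma(A)\subseteq\overline{\mathbb D}$ and

$$2\operatorname{Re}\,(I-\bar\alpha A)^{-1}-2I+R_\alpha(A)\ge0\qquad(\alpha\in\mathbb D).\tag{1}$$

Put $\omega_{\mathcal K}(A)=\inf\{r>0:A/r\in\mathcal K\}$. The choice $R_\alpha=\rho I$ gives the radius $\omega_\rho$. In particular, $\omega_1$ is the norm and $\omega_2$ is the numerical radius.

**Theorem A** (Badea–Cassier [3, Theorem 3.3]). *Let $T$ be a completely non-unitary (c.n.u.) contraction with $u(T)=0$, and let $f\in H^\infty$. Suppose that for each $\alpha\in\mathbb D$ there is a function $g_\alpha$ such that*

$$R_\alpha(f(X)/r)=2\operatorname{Re}g_\alpha(f(X)/r)\qquad(r>0,\ X\in\{T,S_u\}).$$

*Then $\omega_{\mathcal K}(f(T))\le\omega_{\mathcal K}(f(S_u))$. In particular,*

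$$\omega_\rho(f(T))\le\omega_\rho(f(S_u))\qquad(\rho>0).$$

In [3] it is also assumed that $f$ is in the disc algebra and that $R_\alpha$ is harmonic in $\alpha$. We need neither assumption.

The class of the $g_\alpha$ is not specified in [3]. The proof there evaluates $g_\alpha(f(X)/r)$ as $\varphi(X)$ with $\varphi=g_\alpha\circ(f/r)$. We do the same, allowing any $\varphi\in H^\infty$. Remark 3 covers the alternative reading by the Riesz–Dunford calculus.

### Previous proofs

The norm case is due to Pták, Sz.-Nagy [9], and Pták and Young [8]. The case $u=z^n$, $f=z$, $\rho=2$ is the inequality of Haagerup and de la Harpe [6]. For later use of the $\omega_\rho$ statement, see [5]. I know two routes to the general theorem.

1. **The original proof** [3] uses the description of the spectrum of a $C_0$ contraction and a spectral mapping theorem. It then quotes a lemma placing the spectral densities of $T$ in $\bar uH^1_0$, factors these densities as $|h|^2$ with $h\in H_u$, and ends with harmonic continuation.

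2. **The model proof** is the simpler of the two. It first shows that $u(T)=0$ forces $T^{*n}\to0$ strongly. This is the Sz.-Nagy–Foias theorem $C_0\subset C_{00}$ [10, §III.4], whose proof uses the absolute continuity of the unitary dilation. It then embeds $T^*$ in a backward shift and checks that the image lies in $H_u\otimes H$. Popescu [7, Theorem 6.1 of the arXiv version] applies this embedding to operator radii in several variables, taking the convergence of the powers as a hypothesis.

### What is new

The projection onto $H_u^\perp$ is $u(S)u(S)^*$. So an inequality valid on $H_u$ becomes valid on all of $H^2$, up to $\varepsilon$, after adding a large multiple of $u(S)u(S)^*$. The *unconstrained* von Neumann inequality transfers the result to $T$, where the added term vanishes.

Thus one Cauchy–Schwarz estimate (Lemma 2) replaces the theorem $C_0\subset C_{00}$ and the embedding of $T^*$. Penalty terms are familiar from Finsler's lemma on quadratic forms [4]. To my knowledge, their use for this theorem is new.

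Section 2 contains the whole proof, and Section 3 gives two by-products. For completeness, Section 4 gives short proofs of two companion results of [3]. Those proofs streamline known arguments, and I claim no new idea for them.

## 2. Proof of Theorem A

We take for granted the $H^\infty$ calculus, which is needed to state the hypothesis $u(T)=0$ [10, §III.2]. For a c.n.u. contraction $T$, it is the unital homomorphism defined by the strong limit

$$h(T)=\lim_{t\uparrow1}h(tT).$$

Applying this to $T^*$ shows that $h(tT)^*\to h(T)^*$ strongly as well. The operator $h(S)$ is multiplication by $h$. Since $S_u^*=S^*|_{H_u}$, we have

$$h(S_u)^*=h(S)^*|_{H_u}.\tag{2}$$

A *hereditary expression* is a finite sum

$$F(X)=\sum_j a_j(X)\,b_j(X)^*,\qquad a_j,b_j\in H^\infty.$$

The first lemma is von Neumann's inequality in hereditary form (compare Agler [1]). Its proof is the usual one, using the isometry that goes back to Rota, Foias, and de Branges–Rovnyak.

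**Lemma 1.** *If $\operatorname{Re}F(S)\ge0$, then $\operatorname{Re}F(T)\ge0$ for every c.n.u. contraction $T$ on a Hilbert space $H$.*

*Proof.* Fix $0<t<1$. Put $Y=tT$ and $D=(I-YY^*)^{1/2}$, and define $V:H\to H^2\otimes H$ by

$$Vx=\sum_{n\ge0}z^n\otimes DY^{*n}x.$$

The terms $\|DY^{*n}x\|^2=\|Y^{*n}x\|^2-\|Y^{*(n+1)}x\|^2$ telescope and $\|Y\|<1$, so $V$ is an isometry.

For $h=\sum h_kz^k\in H^\infty$, the coefficient of $z^n$ in $(h(S)^*\otimes I)Vx$ is

$$\sum_k\bar h_kDY^{*(n+k)}x=DY^{*n}h(Y)^*x.$$

Thus $(h(S)^*\otimes I)V=Vh(Y)^*$, and so $F(Y)=V^*(F(S)\otimes I)V$. Therefore

$$\operatorname{Re}\sum_j\langle b_j(tT)^*x,\,a_j(tT)^*x\rangle\ge0\qquad(x\in H).$$

Let $t\uparrow1$. ∎

**Lemma 2.** *If $\operatorname{Re}F(S_u)\ge0$, then $\operatorname{Re}F(T)\ge0$ for every c.n.u. contraction $T$ with $u(T)=0$.*

*Proof.* Put $L=\operatorname{Re}F(S)$, $M=\|L\|$ and $Q=I-P$. Since $u(S)$ is an isometry with range $uH^2$, we have $Q=u(S)u(S)^*$.

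Let $y\in H^2$ and $\varepsilon>0$. By (2), $\langle LPy,Py\rangle=\operatorname{Re}\langle F(S_u)Py,Py\rangle\ge0$. Hence

$$\langle Ly,y\rangle\ \ge\ \langle LPy,Qy\rangle+\langle LQy,y\rangle\ \ge\ -2M\|y\|\,\|Qy\|\ \ge\ -M\varepsilon\|y\|^2-\frac M\varepsilon\|Qy\|^2.$$

This says that

$$\operatorname{Re}F(X)+M\varepsilon I+\frac M\varepsilon\,u(X)u(X)^*\ \ge\ 0\tag{3}$$

holds for $X=S$. The left side is the real part of a hereditary expression, so by Lemma 1 it holds for $X=T$. Use $u(T)=0$ and let $\varepsilon\downarrow0$. ∎

**Proof of Theorem A.** Fix $r>0$, and put $h=f/r$, $A=h(T)$ and $B=h(S_u)$. It suffices to show that $B\in\mathcal K$ implies $A\in\mathcal K$. Assume $B\in\mathcal K$.

Lemma 2, applied to $F(X)=\|B^n\|^2I-h^n(X)h^n(X)^*$, gives $\|A^n\|\le\|B^n\|$ for every $n$. By the spectral radius formula, $\sigma(A)\subseteq\overline{\mathbb D}$.

Now fix $\alpha\in\mathbb D$, and put

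$$\varphi=g_\alpha\circ h,\qquad b=1-\bar\alpha h,\qquad a=1+b(\varphi-1).$$

For $X\in\{T,S_u\}$ the operator $b(X)$ is invertible, and the left side of (1), evaluated at $h(X)$, equals

$$2\operatorname{Re}\big[b(X)^{-1}a(X)\big]=2\,b(X)^{-1}\,\operatorname{Re}\big[a(X)b(X)^*\big]\,\big(b(X)^{-1}\big)^*.\tag{4}$$

So (1), for this $\alpha$, is equivalent to $\operatorname{Re}[a(X)b(X)^*]\ge0$. This holds for $X=S_u$, and hence for $X=T$ by Lemma 2. Thus $A\in\mathcal K$.

For $\omega_\rho$, take $g_\alpha=\rho/2$. ∎

**Remark 3.** Suppose instead that $g_\alpha$ is holomorphic only near $\Sigma=\sigma(A)\cup\sigma(B)$ and acts by the Riesz–Dunford calculus. The spectral step is unchanged. Put $G(\zeta)=(1-\bar\alpha\zeta)^{-1}-1+g_\alpha(\zeta)$, so that $\operatorname{Re}G(B)\ge0$.

Given $\delta>0$, Runge's theorem provides polynomials $p,q$, with $q$ zero-free on $\Sigma$, such that $\|(p/q)(Y)-G(Y)-\delta I\|\le\delta$ for $Y=A,B$. Then $\operatorname{Re}(p/q)(B)\ge0$. Identity (4) and Lemma 2, with $a=p\circ h$ and $b=q\circ h$, give $\operatorname{Re}(p/q)(A)\ge0$. Hence $\operatorname{Re}G(A)\ge-2\delta I$ for every $\delta>0$, which is (1).

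## 3. Two by-products

**The argument applies where no shift model exists.** Complete non-unitarity entered Lemmas 1 and 2 only through the existence of the limits as $t\uparrow1$. If the $a_j,b_j$ are in the disc algebra, Lemma 2 therefore holds for *every* contraction with $u(tT)^*\to0$ strongly.

An example is $T=I$ with $u(z)=\exp\frac{z+1}{z-1}$. Here $T^{*n}\not\to0$, so $T^*$ is not a restriction of any backward shift. Thus the proof does not construct a model implicitly.

**The inequality is stable.**

**Corollary 4.** *For every c.n.u. contraction $T$ and every $f\in H^\infty$,*

$$\omega_2(f(T))\le\omega_2(f(S_u))+4\|f\|_\infty\|u(T)\|.$$

*If $u$ and $f$ are in the disc algebra, this holds for every contraction.*

*Proof.* Inequality (3) for $X=T$ did not use $u(T)=0$. Optimizing in $\varepsilon$ gives $\operatorname{Re}F(T)\ge-2M\|u(T)\|\,I$. Apply this to $F(X)=\omega_2(f(S_u))I-\zeta f(X)$ for each $|\zeta|=1$, noting that $M\le2\|f\|_\infty$. ∎

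Write $S_n=S_{z^n}$. The classical value $\omega_2(S_n)=\cos\frac\pi{n+1}$ (see [6]) gives, for every contraction,

$$\omega_2(T)\le\cos\frac{\pi}{n+1}+4\|T^n\|.$$

For comparison, [3, Theorem 6.5] has the error term $3\pi^{1/3}\big(\|T^n\|/(n+1)\big)^{2/3}$. Ours does not decay with $n$, but for fixed $n$ it improves the exponent from $2/3$ to $1$.

## 4. The companion results

### Polynomial constraints in several variables

A radius is *admissible* if it is unitarily invariant, does not increase under restriction to an invariant subspace, and takes the same value at $X$ and $X\oplus X\oplus\cdots$.

Theorem 2.2 of [3] treats such radii by quoting the model theorem of Ambrozie, Engliš and Müller [2]. Here a model cannot be avoided. Indeed, for a fixed operator $Y$, one obtains an admissible radius by assigning $0$ to operators unitarily equivalent to restrictions of $Y\oplus Y\oplus\cdots$, and $1$ to all others. We therefore construct the isometry of [2] directly, treating its two cases together.

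Let $\mathcal H$ be a Hilbert space of holomorphic functions on a domain $\Omega\subset\mathbb C^d$. Assume that point evaluations are continuous and that $\mathcal H$ is invariant under the coordinate multiplications $Z=(Z_1,\dots,Z_d)$. Write $g^\#(w)=\overline{g(\bar w)}$ and $\Omega^*=\{\bar z:z\in\Omega\}$. For an orthonormal basis $(\psi_j)$, the kernel

$$C(z,w)=\sum_j\psi_j(z)\psi_j^\#(w)$$

converges locally uniformly on $\Omega\times\Omega^*$. Assume that it has no zeros, and put

$$f_m(z,w)=1-\sum_{j<m}\psi_j(z)\,C(z,w)^{-1}\,\psi_j^\#(w).$$

Let $T$ be a commuting $d$-tuple on $H$, and put $A=T^*$. For polynomials $G$, define $G(A,A^*)$ by $z^\beta w^\gamma\mapsto A^\beta A^{*\gamma}$. Consider two cases.

**(i)** The Taylor spectrum of $A$ lies in $\Omega$.

**(ii)** The function $1/C$ is a polynomial, the linear span of the $\psi_j$ is the space of all polynomials, and $f_m(A,A^*)\to0$ strongly.

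In case (i), Taylor's calculus [11] defines $g(A)$ for $g$ holomorphic on $\Omega$. Applied to left and right multiplications, as in [2, 3], it also defines $G(A,A^*)$ for $G$ holomorphic on $\Omega\times\Omega^*$. We use its standard rules. Both maps are linear, unital, and continuous for locally uniform convergence. The first is multiplicative, and the second sends $g(z)G(z,w)g^\#(w)$ to $g(A)G(A,A^*)g(A)^*$.

**Theorem B** ([3, Theorem 2.2]). *Assume (i) or (ii), and suppose $\Delta=(1/C)(A,A^*)\ge0$. Let $p,q$ be polynomials with $q(T)=0$, and put $E=\ker q(Z^*)$. Then $\omega(p(T))\le\omega(p(Z^*|_E))$ for every admissible radius $\omega$.*

*Proof.* In case (i), $f_m\to0$ locally uniformly. So in both cases $f_m(A,A^*)\to0$ strongly, that is,

$$\sum_j\psi_j(A)\,\Delta\,\psi_j(A)^*=I.$$

Hence $Vx=\sum_j\psi_j\otimes\Delta^{1/2}\psi_j(A)^*x$ defines an isometry $V:H\to\mathcal H\otimes H$.

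The formula $V^*(g\otimes y)=g(A)\Delta^{1/2}y$ holds for $g=\psi_j$. It extends to all $g\in\mathcal H$ in case (i), and to all polynomials in case (ii). Each of these classes is dense and invariant under the $Z_i$. So $V^*(Z_i\otimes I)=A_iV^*$, or equivalently $VT_i=(Z_i^*\otimes I)V$.

Since $q(T)=0$, we get $VH\subseteq E\otimes H$. Thus $p(T)$ is unitarily equivalent to a restriction of $p(Z^*|_E)\otimes I$, and admissibility finishes the proof. ∎

We have adjusted one complex conjugation. The hypotheses printed in [3] are the ones above for the reflected space $\{g^\#:g\in\mathcal H\}$, which equals $\mathcal H$ isometrically in all their examples. In general the adjustment is necessary. For the Hardy space of the disc $|z-2i|<1$ and the scalar $T=2i$, one has $\|T+2i\|=4$ but $\|Z^*+2i\|=1$.

### Two coefficients of a positive trigonometric polynomial

For $n\ge2$ and $m\ge1$, put $\kappa_m=\cos\dfrac{\pi}{\lfloor(n-1)/m\rfloor+2}$.

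**Theorem C** ([3, Theorem 5.4]). *Let $\tau=\sum_{|j|<n}c_jz^j$ be nonnegative on the unit circle, and let $k\ne l$ lie in $\{0,\dots,n-1\}$. Then $|c_k|+|c_l|\le c_0\,\omega_2(S_n^k+e^{i\gamma}S_n^l)$ for some real $\gamma$, and*

$$|c_k|+|c_l|\le c_0\sqrt{(1+\kappa_{k+l})(1+\kappa_{|k-l|})}.$$

*Proof.* By the Fejér–Riesz theorem, $\tau=|g|^2$ for a polynomial $g$ of degree less than $n$. Put $c_j=0$ for $j\ge n$. Then $\bar c_j=\langle S_n^jg,g\rangle$ for all $j\ge0$, which gives the first claim.

Apply Theorem A to $T=S_n^m$ and $u=z^{\lfloor(n-1)/m\rfloor+1}$. This gives $\omega_2(S_n^m)\le\kappa_m$, and hence the Egerváry–Szász bound $|c_m|\le c_0\kappa_m$.

Choose unimodular multiples $a$ and $b$ of $z^k$ and $z^l$ with $\int a\tau=|c_k|$ and $\int b\tau=|c_l|$, integrating against normalized Lebesgue measure. On the circle, $(1+ab)\overline{(a+b)}=2\operatorname{Re}(a+b)$. By Cauchy–Schwarz,

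$$4(|c_k|+|c_l|)^2\le\int|1+ab|^2\tau\,\int|a+b|^2\tau\le4\,(c_0+|c_{k+l}|)\,(c_0+|c_{|k-l|}|).$$

Inserting $|c_m|\le c_0\kappa_m$ gives the second claim. ∎
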